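\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{ques}[dfn]{Question}

\renewcommand{\subset}{\subseteq}
\newcommand{\pw}{\wp_{\omega_1}}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\CDM}{\mathsf{CDM}^{+}}
\newcommand{\Rg}{\mathbb{R}^*_g}
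\newcommand{\Gg}{\Gamma^*_g}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ord}{Ord}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Code}{Code}

\title[Inaccessibility and supercompactness in Chang models]{Inaccessibility and full supercompactness in Chang models over derived models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E60, 03E45, 03E55}
\keywords{Determinacy, hod mice, Chang model, derived models, supercompact measures.}

\begin{document}

\begin{abstract}
Gappo, M\"uller and Sargsyan extended the derived model of a hod mouse at $\delta$ to a determinacy model in which $\omega_1$ is supercompact below a cardinal $\delta_\infty$. We prove their conjecture that $\delta_\infty$ is weakly inaccessible in their model when $\delta$ is a Woodin limit of Woodin cardinals. We also show that the club filter stops being an ultrafilter exactly at $\delta_\infty$, and that the bound disappears once the direct limit model is omitted: the full Chang model over the derived model, with all club filters, satisfies $\mathsf{AD}_{\mathbb{R}}$ + ``$\Theta$ is measurable'' + ``$\omega_1$ is supercompact.''
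\end{abstract}

\maketitle

\section{Introduction}

Models of determinacy that contain many countable sequences of ordinals can have a rich structure above $\Theta$. This paper concerns two features of such models: how many cardinals they have above $\Theta$, and how far the supercompactness of $\omega_1$ extends. We write $\Theta\mathsf{reg}$ for $\mathsf{ZF}+\mathsf{AD}_{\mathbb{R}}+$``$\Theta$ is regular.''

\subsection{Chang models over derived models}

Let $\V$ be a hod mouse, let $\delta$ be a regular limit of Woodin cardinals of $\V$, and let $L(\Gg,\Rg)$ be the derived model given by $g\subset\Col(\omega,{<}\delta)$. For an iterate $\Q$ of $\V\vert(\delta^+)^{\V}$ and $\eta<\delta$, the countable iterations of $\Q$ above $\eta$ have a direct limit $\M_\infty(\Q,\eta)$. The image of $\delta$ in it is $\delta_\infty=\delta^{\Q,\eta}_\infty$. Building on \cite{Sar}, Gappo, M\"uller and Sargsyan studied
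\[
\CDM(\Q,\eta)=L\bigl(\M_\infty(\Q,\eta),\textstyle\bigcup_{\alpha<\delta_\infty}{}^\omega\alpha,\Gg,\Rg\bigr)[\vec\mu],
\]
where $\vec\mu$ lists the club filters on $\pw(\alpha)$ for $\alpha<\delta_\infty$. They work with pairs $(\Q,\eta)$ that \emph{stabilize $\delta_\infty$}, a notion recalled in Section 2. Such pairs always exist.

\begin{thm}[Gappo--M\"uller--Sargsyan, \cite{GMS}]\label{old}
If $(\Q,\eta)$ stabilizes $\delta_\infty$, then $\CDM(\Q,\eta)$ satisfies $\Theta\mathsf{reg}+\mathsf{DC}+$``$\delta_\infty$ is regular''$+$``$\omega_1$ is ${<}\delta_\infty$-supercompact.'' If $\delta$ is also a limit of ${<}\delta$-strong cardinals, then in this model $\Theta<\delta_\infty$, $\Theta$ is measurable, and $\omega_1$ is $\wp(\mathbb{R})$-supercompact.
\end{thm}

This leaves open whether $\delta_\infty$ can exceed $\Theta^+$ \cite[Question 3.5]{GMS}. Two strengthenings were proposed.

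\begin{conj}[{\cite[Conjecture 1.6]{GMS}}]\label{conjA}
If $\delta$ is a Woodin limit of Woodin cardinals of $\V$, then $\delta_\infty$ is a weakly inaccessible cardinal above $\Theta$ in the model of Theorem \ref{old}.
\end{conj}

\begin{conj}[{\cite[Conjecture 1.4]{GMS}}]\label{conjB}
Let $\delta$ be a Woodin limit of Woodin cardinals of $V$. Then, in $V(\Rg)$, the model $L({}^\omega\!\ord,\Gg,\Rg)$ satisfies $\Theta\mathsf{reg}$, and its extension by the club filters on all $\pw({}^\omega\alpha)$ satisfies $\Theta\mathsf{reg}+$``$\omega_1$ is supercompact.''
\end{conj}

\subsection{Cardinals above $\Theta$ and supercompactness of $\omega_1$}

The work closest to Conjecture \ref{conjA} concerns Nairian models, which are built from the $\mathrm{HOD}$ of an ambient model of $\mathsf{AD}^+$. Blue, Larson and Sargsyan \cite{BLS,BLS2} analyze their cardinals, and show that $\omega_1$ is supercompact in them, under smallness assumptions on the strong cardinals of $\mathrm{HOD}$. Woodin showed that the Nairian model at a successor member of the Solovay sequence that is a limit of Woodin cardinals of $\mathrm{HOD}$ satisfies $\mathsf{ZF}$. This is reported in \cite{BLS}, where the analogue inside a hod mouse is stated as a conjecture.

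As for Conjecture \ref{conjB}, Woodin \cite{Wo} proved that $\omega_1$ is supercompact in the Chang model with club filters, given a proper class of Woodin limits of Woodin cardinals. Steel \cite{StNote} obtained this from a hod mouse with a measurable Woodin cardinal, extending \cite{GS1}. Koschat \cite{Kos} recently treated the corresponding model over all universally Baire sets, using two supercompact cardinals and a proper class of Woodin cardinals.

\subsection{Summary of our main result}

\begin{thm}\label{main}
Let $(\V,\Omega)$ be an excellent least branch hod pair with $\V\models\mathsf{ZFC}$, let $\delta$ be a Woodin limit of Woodin cardinals of $\V$, and let $g\subset\Col(\omega,{<}\delta)$ be $\V$-generic. Suppose that $(\Q,\eta)$ stabilizes $\delta_\infty$.
\begin{enumerate}
\item In $\CDM(\Q,\eta)$, $\delta_\infty$ is a weakly inaccessible cardinal above $\Theta$.
\item Some subset of $\pw(\delta_\infty)$ in $\CDM(\Q,\eta)$ is stationary and co-stationary in $\V[g]$.
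\item In $\V(\Rg)$, let $\mu_\alpha$ be the club filter on $\pw({}^\omega\alpha)$ and let
\[
\W=L({}^\omega\!\ord,\Gg,\Rg)[\langle\mu_\alpha\mid\alpha\in\ord\rangle].
\]
Then $\wp(\mathbb{R})^{\W}=\Gg$ and
\[
\W\models\Theta\mathsf{reg}+\mathsf{AD}^++\mathsf{DC}+\text{$\Theta$ is measurable}+\text{$\omega_1$ is supercompact}.
\]
\end{enumerate}
\end{thm}

Part (1) proves Conjecture \ref{conjA} for all the pairs for which Theorem \ref{old} is established in \cite{GMS}. Part (2) shows that the club filter cannot witness more supercompactness while $\M_\infty(\Q,\eta)$ is present. Part (3) proves both halves of Conjecture \ref{conjB} for hod mice, since $L({}^\omega\!\ord,\Gg,\Rg)$ is an inner model of $\W$ with the same sets of reals. It also provides the measures on $\pw({}^\omega\alpha)$ and $\pw(\wp(\wp(\mathbb{R})))$ asked for in \cite[Questions 2.18 and 2.25]{GMS}. We do not prove Conjecture \ref{conjB} for an arbitrary $V$.

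Neither (1) nor (3) needs $\delta$ to be Woodin, and nothing is assumed about $\V$ above $\delta$. The weaker hypotheses appear in Theorems \ref{thmW} and \ref{thmInacc}. Part (2) is Proposition \ref{sharp}.

For (1), we use iteration trees with three extenders to move a point of the direct limit without changing its type. This shows that $\delta_\infty$ many ordinals have pairwise distinct cofinalities. For (3), we follow Steel's plan of iterating a measurable cardinal out to $\omega_1$ and making a subset of $\omega_1$ generic, which goes back to Woodin's $\Sigma^2_1$ absoluteness theorem (see \cite{Farah}). Our measurable cardinal only has to be Woodin in a small model, and its strength lets the iterate capture all of $\Gg$.

\section{Construction}

\subsection{Setup}

Fix an excellent least branch hod pair $(\V,\Omega)$ in the sense of \cite[Section 2.1]{GMS} with $\V\models\mathsf{ZFC}$. Fix a regular limit of Woodin cardinals $\delta$ of $\V$ and a $\V$-generic $g\subset\Col(\omega,{<}\delta)$, and put $\cP=\V\vert(\delta^+)^{\V}$. Since $\V$ is countable, we take all generics in the background universe. By default we argue in $\V[g]$, where $\delta=\omega_1$ and $\mathbb{R}=\Rg$. A club in $\pw(X)$ is an unbounded set closed under unions of increasing $\omega$-sequences.

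An \emph{iterate} is a non-dropping iterate by $\Omega$. Tail strategies are written $\Sigma_{\N}$ and $\Sigma_{\N\vert\xi}$, and $\Code(\Sigma_{\N\vert\xi})$ is the set of reals coding the latter. Premice have Jensen indexing. For an extender $E$, $\lambda(E)=i_E(\crit(E))$ and $\nu(E)$ is the supremum of its generators. We call $E$ \emph{nice} in $\N$ if $\nu(E)$ is an inaccessible cardinal of $\N$. In that case $\Ult(\N,E)$ is closed under $\crit(E)$-sequences in $\N$. Large cardinals are witnessed by the extender sequence, and strong and Woodin cardinals by nice extenders.

We use the following properties of hod pairs from \cite{CPMP}.
\begin{itemize}
\item \emph{Coherence.} If $\N$ precedes $\N'$ in a normal tree and $\xi$ is below the index of the extender taken from $\N$, then $\Sigma_{\N\vert\xi}=\Sigma_{\N'\vert\xi}$.
\item \emph{Pullback consistency and strong hull condensation.} Iteration maps pull tail strategies back to tail strategies. A tree with a tree embedding into a tree by the strategy is itself by the strategy, and the associated maps between models also pull tail strategies back to tail strategies.
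\item \emph{Normalization.} A stack is by the strategy exactly when its (quasi-)normalization is.
\item \emph{Dodd--Jensen.} An iteration map is pointwise least on the ordinals among the elementary maps between the same models that pull back the strategy correctly.
\item \emph{Self-iterability.} $\V$ defines the restriction of $\Omega$ to the normal trees in $\V$ that are based on a proper initial segment of $\V$.
\end{itemize}

\begin{fact}[Steel; {\cite[Theorems 11.1.1 and 11.3.2]{CPMP}}, see also {\cite[Proposition 4.2]{Sar}}]\label{steel}
Let $i\colon\V\to\N$ be an iteration map, possibly the identity.
\begin{enumerate}
\item For each Woodin cardinal $\delta_0<\delta$ there is a term $\tau\in\V$, independent of $i$, with the following property. If $\chi<i(\delta_0)$ and $h\subset\Col(\omega,\chi)$ is $\N$-generic, then $i(\tau)^h$ is the restriction of $\Sigma_{\N\vert i(\delta_0)}$ to $\mathrm{HC}^{\N[h]}$.
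\item Let $\lambda\leq\delta$ be a regular limit of Woodin cardinals and let $h\subset\Col(\omega,{<}i(\lambda))$ be $\N$-generic. Then the sets $\Code(\Sigma_{\N\vert\xi})\cap\mathbb{R}^*_h$ for $\xi<i(\lambda)$ are Wadge cofinal in $\Gamma^*_h$. Also, $\Gamma^*_h$ is the collection of sets of reals of $L(\Gamma^*_h,\mathbb{R}^*_h)$, and this model satisfies $\mathsf{AD}^++\mathsf{AD}_{\mathbb{R}}$.
\end{enumerate}
\end{fact}

For an iterate $\Q$ of $\cP$, $\V_{\Q}$ is the corresponding iterate of $\V$. We write $\pi_{\Q,\R}$ both for an iteration map and for its extension to $\V_{\Q}$. Let $\F(\Q,\eta)$ be the set of iterates of $\Q$ by countable normal trees based on $\Q\vert\delta$ with critical points above $\eta$. This is a countably directed commuting system. Its limit is $\M_\infty(\Q,\eta)$, with limit maps $\pi^{\Q,\eta}_{\R,\infty}$.

We use \emph{genericity iterates} as in \cite[Definition 2.7]{GMS}. If $\Q$ is a genericity iterate of $\cP$, then its tree is in $\V[g]$, $\pi_{\cP,\Q}(\delta)=\delta$, and $\Rg$ is the set of reals of $\V_{\Q}[h]$ for some generic $h\subset\Col(\omega,{<}\delta)$. Such an $h$ is called \emph{maximal}, and it satisfies $\Gamma^*_h=\Gg$. For such a $\Q$, the pair $(\Q,\eta)$ \emph{stabilizes $\delta_\infty$} if $\delta^{\cS,\xi}_\infty=\delta^{\Q,\eta}_\infty$ for all genericity iterates $\cS$ of $\Q$ above $\eta$ and all $\xi\in[\eta,\delta)$.

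\begin{fact}[\cite{Sar,GMS}]\label{gms}
Let $\Q$ be a genericity iterate of $\cP$ and let $\eta<\delta$.
\begin{enumerate}
\item For $\R\in\F(\Q,\eta)$ and $\zeta<\delta$, some iterate $\cS$ of $\R$ with $\crit(\pi_{\R,\cS})>\zeta$ is a genericity iterate of $\Q$ above $\eta$, and hence of $\cP$. Moreover, $\M_\infty(\cS,\eta)=\M_\infty(\Q,\eta)$ and $\pi^{\Q,\eta}_{\R,\infty}=\pi^{\cS,\eta}_{\cS,\infty}\circ\pi_{\R,\cS}$.
\item Suppose that $(\Q,\eta)$ stabilizes $\delta_\infty$, $\cS$ is as in (1), and $l$ is a maximal $\cS$-generic. Then $\V_{\cS}[l]$ computes $\M_\infty(\cS,\eta)$ and $\pi^{\cS,\eta}_{\cS,\infty}$ correctly, and $\CDM(\cS,\eta)^{\V_{\cS}[l]}=\CDM(\Q,\eta)$, with the same restricted club filters.
\item Given a countable set $a$ of ordinals, $\Q$ can be chosen so that $\pi_{\Q,\cS}$ fixes $a$ pointwise for every genericity iterate $\cS$ of $\Q$.
\end{enumerate}
\end{fact}

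In \cite{GMS}, (1) is Lemmas 2.8 and 2.9, (2) is Lemmas 2.11, 2.14 and 2.19, and (3) is Subclaim 2.14.2.1 with the paragraph before it.

We first define $\W$ in $\V[g]$. Lemma \ref{symclub} will show that $\V(\Rg)$ computes the same model.

\begin{dfn}
Let $\mu_\alpha$ be the club filter on $\pw({}^\omega\alpha)$ and let $\mu^*=\{(\alpha,A)\mid A\in\mu_\alpha\}$. Put $\W_0=\mathrm{trcl}(\{\Gg\})$ and
\[
\W_{\beta+1}=\mathrm{Def}(\W_\beta,\in,\mu^*\cap\W_\beta)\cup\pw(\beta).
\]
Take unions at limits, and let $\W=\bigcup_\beta\W_\beta$.
\end{dfn}

\begin{lem}\label{basic}
Each element of $\W$ is definable over $(\W,\in,\mu^*)$ from $\Gg$ and an $\omega$-sequence of ordinals. Each nonempty set in $\W$ is a surjective image in $\W$ of some ${}^\omega\alpha$. Also, $\W$ is closed under $\omega$-sequences, and so satisfies $\mathsf{DC}$.
\end{lem}
\begin{proof}
In $L(\Gg,\Rg)$ every set of reals is Suslin, hence weakly homogeneously Suslin by Martin's theorem \cite{MW}. The measures involved are ordinal definable by Kunen's theorem \cite[Theorem 7.6]{DMT}. So each member of $\Gg$ is definable there from an $\omega$-sequence of ordinals. The first assertion now follows by induction on levels, and the second by reflection. For the third, choose preimages under a surjection from some ${}^\omega\alpha$ and merge them into one $\omega$-sequence.
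\end{proof}

\begin{dfn}
An inaccessible $\kappa$ is \emph{locally Woodin} in $\V$ if $\V$ has a transitive $N\models\mathsf{ZFC}^-$ of size $\kappa$ such that $\V\vert\kappa\in N$ and the extenders of $\V\vert\kappa$ witness in $N$ that $\kappa$ is Woodin.
\end{dfn}

\begin{thm}\label{thmW}
Suppose that in $\V$ some $\kappa<\delta$ is ${<}\delta$-strong and locally Woodin. Then the conclusion of Theorem \ref{main}(3) holds, and the supercompact measures are restrictions of club filters.
\end{thm}

The hypothesis holds if $\delta$ is Woodin. Indeed, for club many $\kappa<\delta$ there is an elementary substructure of $\cP$ of size $\kappa$ that meets $\delta$ in $\kappa$, and $\kappa$ is Woodin in its transitive collapse. Every club in a Woodin cardinal $\delta$ contains a ${<}\delta$-strong cardinal.

For the rest of this section, fix $\kappa$ as in Theorem \ref{thmW} and a witness $N$. Being ${<}\delta$-strong, $\kappa$ is a limit of Woodin cardinals.

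\subsection{Genericity iterations}

Let $U$ be the order zero measure on $\kappa$. In $\V$, form a linear iteration of length $\delta+1$ with models $\N_\alpha$ and maps $k_{\alpha,\beta}$, where $\N_0=\V$. Write $\kappa_\alpha=k_{0,\alpha}(\kappa)$.
\begin{itemize}
\item If $\alpha$ is $0$ or a limit, use $k_{0,\alpha}(U)$.
\item If $\alpha=\xi+1$, use the first total extender of $\N_\alpha$ with critical point $\kappa_\alpha$ and index above $k_{0,\alpha}(\xi)$.
\end{itemize}
This is a normal tree. Let $k\colon\V\to\V_1$ be its iteration map.

The sequence $\langle\kappa_\alpha\mid\alpha<\delta\rangle$ is continuous and cofinal in $\delta$, so $k(\kappa)=\delta$. A set in $k(U)$ contains $\kappa_\alpha$ for all large limit $\alpha$, and so contains a club. Finally, $k_{0,\xi+1}$ maps $\V\vert\xi$ into a proper initial segment of $\V_1\vert\delta$, for each $\xi<\delta$.

\begin{lem}\label{interpret}
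In any set generic extension $\V[H]$, the restriction of $\Sigma_{\V_1}$ to the normal trees in $\V[H]$ of length at most $\delta$ based on $\V_1\vert\delta$ is definable.
\end{lem}
\begin{proof}
Let $\delta_1<\delta_2$ be the $k$-images of two Woodin cardinals in $(\kappa,\delta)$. Let $Z\in\V$ be a set of ordinals coding the forcing and all nice names for subsets of $\delta$. In $\V$, iterate $\V_1$ between $(\delta^+)^{\V_1}$ and $\delta_1$ to obtain $j\colon\V_1\to\N$ such that $Z$ is bounded in $j(\delta_1)$ and generic for the extender algebra at $j(\delta_1)$. This normally extends the linear iteration, so self-iterability applies.

The trees in question lie in $\N[Z][H]$, which is an extension of $\N$ by a forcing of size less than $j(\delta_2)$. By coherence and Fact \ref{steel}(1), a fixed term computes their branches in every further extension by a sufficiently large collapse below $j(\delta_2)$. These branches do not depend on the collapse generic. Hence they belong to $\N[Z][H]$ and are uniformly definable there.
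\end{proof}

Work now in a generic extension of $\V[g]$ in which $\delta=\omega_1$, and fix $Y\subset\delta$. We evaluate infinitary propositional formulas in variables $v_\xi$ by letting $v_\xi$ be true if and only if $\xi\in Y$.

Let $\M$ be an active premouse with top extender $F$ and let $\mu=\crit(F)$. A \emph{violation} for $\M$ consists of a $\mu$-sequence $\vec\phi\in\M$ of false formulas from $\M\vert\mu$ and a true entry $\psi$ of $i_F(\vec\phi)$. It is \emph{low} if $\psi$ and its position belong to $\M\vert\nu(F)$. A proper initial segment $\M$ of $\K$ is \emph{$\K$-bad} if it has height less than $\delta$, its top extender is nice in $\K$, and it has a low violation. If there is no $\K$-bad segment, then $Y$ satisfies all extender algebra axioms given by the nice extenders of $\K\vert\delta$.

The next lemma is a version of Woodin's genericity iteration. The treatment of drops follows Schlutzenberg \cite[Theorem 5.8]{Sch}.

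\begin{lem}\label{genit}
There is a normal tree of length at most $\delta+1$, based on $\V_1\vert\delta$, with an iteration map $i\colon\V_1\to\V'$ such that $i(\delta)=\delta$ and there is no $\V'$-bad segment.
\end{lem}
\begin{proof}
We build the tree, with models $\M_\alpha$ and maps $i_{\alpha,\beta}$, using Lemma \ref{interpret} at limits. Given $\M_\alpha$, put $\K_0=\M_\alpha$ and let $\K_{j+1}$ be the shortest $\K_j$-bad segment, as long as one exists. Let $\K_n$ be the last term. If $n=0$ and the branch to $\alpha$ does not drop, we stop. Otherwise $E_\alpha$ is the top extender of $\K_n$.

We maintain that a model whose branch drops is active and has a violation. Thus each $E_\alpha$ exists and comes with a violation. Suppose that an extender with critical point $\mu$ is applied to a proper initial segment of $\M_\alpha$. Let $j\geq1$ be least such that $\K_j$ and $\K_n$ have the same subsets of $\mu$, and let $F$ be the top extender of $\K_j$. Since $\nu(F)$ is a cardinal of $\K_{j-1}$, the minimality of $j$ gives $\nu(F)\leq\mu$. Since $\K_j$ projects to $\nu(F)$, the drop is exactly to $\K_j$. Its low violation persists along the branch until the next drop, because all critical points are at least $\nu(F)$.

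Later models agree with $\K_n$ below $\lh(E_\alpha)$ and have $\lh(E_\alpha)$ as a cardinal. So a bad segment below $\lh(E_\alpha)$ at a later stage would be $\K_n$-bad, and there is none. Hence the lengths increase. If we stop at a countable stage, we are done.

Otherwise let $b$ be the branch chosen at $\delta$. By the previous paragraph $\M_\delta$ has no bad segment. Suppose that $b$ drops or that $i_{0,\delta}(\delta)>\delta$. In either case $\delta=i_{\beta,\delta}(\zeta_\beta)$ for some $\zeta_\beta<\delta$, for all large $\beta\in b$. So for club many $\alpha\in b$ we have $\zeta_\alpha=\alpha=\crit(i_{\alpha,\delta})$.

For such an $\alpha$, let $(\vec\phi_\alpha,\psi_\alpha)$ be a violation for the extender $F_\alpha$ applied to $\M_\alpha$ along $b$. Then $\vec\phi_\alpha\in\M_\alpha$. Each $\M_\beta$ has only countably many subsets of $\zeta_\beta$, so Fodor's lemma yields $\alpha<\alpha'$ with $i_{\alpha,\alpha'}(\vec\phi_\alpha)=\vec\phi_{\alpha'}$. The critical points on $b$ after $F_\alpha$ are at least $\lambda(F_\alpha)$, so $\psi_\alpha$ is an entry of $\vec\phi_{\alpha'}$. But $\psi_\alpha$ is true and all these entries are false, a contradiction.
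\end{proof}

\begin{lem}\label{capture}
Let $\gamma\geq\delta$ and let $K\subset\Col(\omega_1,\gamma)$ be $\V[g]$-generic. In $\V[g][K]$ there are an iterate $\V'$ of $\V$, a normal measure $U'$ of $\V'$ on $\delta$, and a $\V'$-generic $h\subset\Col(\omega,{<}\delta)$ such that
\begin{enumerate}
\item $\gamma<(\delta^+)^{\V'}$,
\item every set in $U'$ contains a club, and
\item $\mathbb{R}^*_h=\Rg$ and $\Gamma^*_h=\Gg$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\subset\delta$ code a wellorder of type $\gamma$, and also code each real on some interval of length $\omega$. Take $i\colon\V_1\to\V'$ from Lemma \ref{genit} and put $U'=i(k(U))$.

(1) In $N'=i(k(N))$, $\delta$ is Woodin, so the extender algebra with $\delta$ generators has the $\delta$-c.c.\ there. As $Y$ satisfies its axioms, $Y$ is generic over $N'$. Thus $N'[Y]\models\mathsf{ZFC}^-$, and so $\gamma\in N'$. The model $N'$ has size $\delta$ in $\V'$.

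(2) Write $X\in U'$ as $i(f)(a)$, where $f\in\V_1$ has domain of size less than $\delta$ and takes values in $k(U)$. Then $D=\bigcap\ran(f)\in k(U)$ and $i(D)\subset X$. Club many $\alpha<\delta$ belong to $D$, are closed under $i$, and are inaccessible but not measurable in $\V_1$. Iteration maps are continuous at such ordinals, so $\alpha=i(\alpha)\in X$.

(3) For each Woodin cardinal $\delta'<\delta$ of $\V'$, $Y\cap\delta'$ is generic over $\V'$ for the extender algebra at $\delta'$. So every real is generic over $\V'$ for a forcing of size less than $\delta$. By (2), there is a club of inaccessibles of $\V'$. Build $h$ by recursion along this club, absorbing one more real at each successor step by the universality of the collapse. At a limit point $\lambda\leq\delta$ the union is generic, since $\Col(\omega,{<}\lambda)$ has the $\lambda$-c.c.\ in $\V'$. This gives $\mathbb{R}^*_h=\Rg$.

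For $\xi<\delta$, the map $i\circ k_{0,\xi+1}$ sends $\V\vert\xi$ into some $\V'\vert\xi'$ with $\xi'<\delta$. Its restriction to $\V\vert\xi$ is countable. By pullback consistency and coherence, it pulls $\Sigma_{\V'\vert\xi'}$ back to $\Sigma_{\V\vert\xi}$. Conversely, each $\V'\vert\xi'$ is reached by countable initial parts of our two trees, and these are based on some $\V\vert\xi$ with $\xi<\delta$. By coherence, $\Sigma_{\V'\vert\xi'}$ is part of a tail of $\Sigma_{\V\vert\xi}$. So the code of each strategy in either family is projective in the code of one in the other. Fact \ref{steel}(2), applied at $\delta$ and at $\kappa$, gives $\Gamma^*_h=\Gg$.
\end{proof}

\subsection{Supercompact measures on $\pw(X)$}

\begin{thm}\label{ultra}
For every uncountable $X\in\W$, the restriction to $\W$ of the club filter on $\pw(X)$ is a supercompact measure in $\W$.
\end{thm}
\begin{proof}
We first show that each $\mu_\alpha$ measures $\W$. Fix $\beta$, choose $\gamma\geq\delta$ above the rank of $\W_\beta$, and take $K,\V',U',h$ as in Lemma \ref{capture}. The countably closed forcing adds no $\omega$-sequences and preserves stationary sets. So we may compute club filters in $\V[g][K]$.

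Let $0<\alpha\leq\gamma$ and fix a surjection $e\colon\delta\to\alpha$ in $\V'$. Since $\V'[h]$ contains all reals, it contains ${}^\omega\alpha$. The sets
\[
\sigma_\lambda=\{e\circ t\mid\exists\zeta<\lambda\ (t\in{}^\omega\zeta\cap\V'[h\uphar\zeta])\}\qquad(\lambda<\delta)
\]
form a filtration of ${}^\omega\alpha$, that is, a continuous increasing sequence of countable sets with union ${}^\omega\alpha$. In $\V'[h]$, let $\nu_\alpha$ consist of the $A\subset\pw({}^\omega\alpha)$ that contain $\{\tau_\lambda\mid\lambda\in D\}$ for some filtration $\langle\tau_\lambda\rangle$ and some $D\in U'$. By Lemma \ref{capture}(2), every set in $\nu_\alpha$ contains a club.

Call a set \emph{symmetric} if it is definable in $\V'[h]$ from the class $\V'$ and a parameter in some $\V'[h\uphar\xi]$ with $\xi<\delta$. Suppose that $A\subset\pw({}^\omega\alpha)$ is symmetric, as witnessed by $\xi$. A finite change to $h$ above $\xi$ alters neither $A$ nor any $\sigma_\lambda$. Hence $\{\lambda\mid\sigma_\lambda\in A\}\in\V'[h\uphar\xi]$, where $U'$ generates an ultrafilter. Thus $A$ or its complement is in $\nu_\alpha$. In particular, $\nu_\alpha$ and the club filter agree on symmetric sets.

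Now build the hierarchy up to level $\beta$ in $\V'[h]$, using $\Gamma^*_h$ and the $\nu_\alpha$. All its elements are symmetric, because countable sets of ordinals and members of $\Gamma^*_h$ are. By induction its levels are those of $\W$. So each $\mu_\alpha$ measures $\W_\beta$.

Given $X$, take a surjection $F\colon{}^\omega\alpha\to X$ in $\W$. A set $A\subset\pw(X)$ contains a club if and only if $\{\sigma\mid F[\sigma]\in A\}\in\mu_\alpha$. So the restricted club filter is an ultrafilter that belongs to $\W$. It inherits fineness, countable completeness and normality from $\V[g]$.
\end{proof}

Since choice fails in $\V(\Rg)$, we must check that the clubs can be found there.

\begin{lem}\label{symclub}
If $A\in\V(\Rg)$ is a subset of $\pw({}^\omega\alpha)$ containing a club of $\V[g]$, then it contains a club of $\V(\Rg)$. Hence the two models compute the same $\W$.
\end{lem}
\begin{proof}
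Assume $\alpha\geq2$. Choose $M=\V[g\uphar\xi]$ such that $A$ is definable in $\V[g]$ from parameters in $M$, and view $\V[g]$ as a $\Col(\omega,{<}\delta)$-extension of $M$. By homogeneity, some name $\dot C\in M$ is forced to be a club inside the set so defined. Fix a large $H_\theta^M$ with a wellorder from $M$. By the $\delta$-c.c., each $s\in{}^\omega\alpha$ has the form $e\circ t$, where $e\in M$ maps some $\zeta<\delta$ into $\alpha$. Let $e_s$ be the least such $e$.

For $\sigma\in\pw({}^\omega\alpha)$, let $\mathrm{HC}_\sigma$ consist of the sets coded by members of $\sigma\cap{}^\omega2$, and let $\lambda_\sigma=\mathrm{HC}_\sigma\cap\ord$. Let $Z_\sigma$ be the Skolem hull of $\lambda_\sigma\cup\{\dot C,\alpha,\delta\}\cup\{e_s\mid s\in\sigma\}$ in $H^M_\theta$. Consider the conditions
\begin{enumerate}
\item[(a)] $(\mathrm{HC}_\sigma,\in,M\cap\mathrm{HC}_\sigma)\prec(\mathrm{HC},\in,M\cap\mathrm{HC})$,
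\item[(b)] $Z_\sigma\cap\delta=\lambda_\sigma$,
\item[(c)] $\sigma=\{e\circ t\mid\zeta<\lambda_\sigma,\ e\in{}^\zeta\alpha\cap Z_\sigma,\ t\in{}^\omega\zeta\cap\mathrm{HC}_\sigma\}$.
\end{enumerate}
They are preserved by increasing unions. They hold for the trace on ${}^\omega\alpha$ of any countable, sufficiently elementary submodel of $\V[g]$ containing the parameters. So they define a club in $\V(\Rg)$.

Let $\sigma$ be in this club. Using (a), build in $\omega$ steps an $M$-generic $h_0\subset\Col(\omega,{<}\lambda_\sigma)$ with $\mathrm{HC}_\sigma=\bigcup_{\zeta<\lambda_\sigma}\mathrm{HC}^{M[h_0\uphar\zeta]}$. Each step extends a proper initial part lying in $\mathrm{HC}_\sigma$ so as to meet one more dense set and absorb one more element of $\mathrm{HC}_\sigma$. By the factor lemma, $h_0$ extends to a generic $h$ with $M[h]=\V[g]$. By (b), (c) and the $\delta$-c.c., $Z_\sigma[h]\cap{}^\omega\alpha=\sigma$. As $\dot C^h\in Z_\sigma[h]\prec H^M_\theta[h]$, we get $\sigma\in\dot C^h\subset A$.
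\end{proof}

\subsection{Proof of determinacy}

\begin{lem}\label{invariant}
If $\Q$ is a genericity iterate of $\cP$, then $\V_{\Q}(\Rg)$ computes $(\W,\in,\mu^*\cap\W)$ correctly.
\end{lem}
\begin{proof}
Put $\pi=\pi_{\cP,\Q}$ and let $s\in{}^\omega\!\ord$. Write $s(n)=\pi(f_n)(a_n)$ with $f_n\in\V$ and $a_n\in[\delta]^{<\omega}$. By the $\delta$-c.c., there are $F\in\V$ and $\beta_n<\delta$ with $f_n=F(\beta_n)$. Then $s(n)=\pi(F)(\pi(\beta_n))(a_n)$, and $\langle\pi(\beta_n),a_n\mid n<\omega\rangle$ is coded by a real. So $\V_{\Q}(\Rg)$ contains every $\omega$-sequence of ordinals, and its clubs are clubs of $\V[g]$.

By Theorem \ref{ultra}, Lemma \ref{symclub} and elementarity, the club filters of $\V_{\Q}(\Rg)$ measure its version of $\W$. They therefore agree with the true club filters on that model. Now use induction on levels.
\end{proof}

With this lemma, the remaining proofs adapt the arguments of \cite{Sar,GS2} used in \cite[Theorems 2.20 and 2.22]{GMS}. They share the following preparation.

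Let $B\in\W$ be defined from $\Gg$ and $s\in{}^\omega\!\ord$. Choose $\Q$ by Fact \ref{gms}(3) for $\ran(s)$, and a maximal $\Q$-generic $h$. Take $\xi<\delta$ with $s\in\V_{\Q}[G]$, where $G=h\uphar\xi$, and a Woodin cardinal $\delta'\in(\xi,\delta)$ of $\Q$. Say that $\R\in\F(\Q,\xi)$ \emph{absorbs} a real $u$ if its tree is based on $\Q\vert\delta'$ and $u$ lies in a $\Col(\omega,\pi_{\Q,\R}(\delta'))$-extension of $\R[G]$. Every real is absorbed by some $\R$.

Continue such an $\R$ to a genericity iterate $\cS$ with $\crit(\pi_{\R,\cS})$ as large as we like. Then $\pi_{\Q,\cS}$ lifts to $\V_{\Q}[G]\to\V_{\cS}[G]$ and fixes $s$. By Lemma \ref{invariant}, the same formula defines $B$ from $s$ in $\V_{\Q}(\Rg)$ and in $\V_{\cS}(\Rg)$. By homogeneity, a statement about $B$, a real $u$ and ordinals is expressed over $\V_{\cS}[G][u]$ by saying that the collapse forces it, uniformly in $\cS$.

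\begin{thm}\label{det}
$\wp(\mathbb{R})^{\W}=\Gg$. Hence $\W\models\mathsf{AD}^++\mathsf{AD}_{\mathbb{R}}$.
\end{thm}
\begin{proof}
Let $B\subset\Rg$ be in $\W$. Let $\tau\in\Q[G]$ be the canonical $\Col(\omega,\delta')$-name for the set of reals $u$ such that ``$u\in B$'' is forced over $\V_{\Q}[G][u]$. For $\R$ and $\cS$ as above, $\pi_{\Q,\R}(\tau)=\pi_{\Q,\cS}(\tau)$. So $\pi_{\Q,\R}(\tau)^l=B\cap\R[G][l]$ for every $\R[G]$-generic $l\subset\Col(\omega,\pi_{\Q,\R}(\delta'))$ in $\V[g]$.

Thus $u\in B$ if and only if $u\in\pi_{\Q,\R}(\tau)^l$ for some $\R$ absorbing $u$ and some $l$. This definition is projective in $\Code(\Sigma_{\Q\vert\zeta})$ for any inaccessible $\zeta\in(\delta',\delta)$ of $\Q$. Hence $B\in\Gg$. The last assertion follows from Fact \ref{steel}(2).
\end{proof}

\subsection{The regularity and measurability of $\Theta$}

For a genericity iterate $\Q$ and $\lambda<\delta$, let $\theta^{\Q}_\lambda$ be the supremum of the Wadge ranks of the sets projective in some $\Code(\Sigma_{\Q\vert\zeta})$ with $\zeta<\lambda$. This sequence is continuous, nondecreasing and cofinal in $\Theta=\Theta^{\W}$.

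\begin{lem}\label{reflect}
Let $B\subset\Rg\times\Theta$ be in $\W$. There are $\Q$, a countable $c\subset\Rg$ and a stationary $E\subset\delta$ such that for all $\lambda\in E$, if $c\times\{\theta^{\Q}_\lambda\}\subset B$ then $\Rg\times\{\theta^{\Q}_\lambda\}\subset B$.
\end{lem}
\begin{proof}
Use the preparation above and let $c$ be the set of reals of $\Q[h\uphar(\delta'+1)]$. Let $E$ consist of the $\lambda\in(\delta',\delta)$ that in $\Q$ are limits of inaccessibles and have cofinality $\omega$. It is stationary, since $\pi_{\cP,\Q}$ fixes those of its closure points that have cofinality $\omega$ in $\V$.

Suppose that $\lambda\in E$ and $c\times\{\theta^{\Q}_\lambda\}\subset B$. Given a real $u$, take $\R$ absorbing $u$ and $\cS$ with $\crit(\pi_{\R,\cS})>\pi_{\Q,\R}(\lambda)$. Put $\pi=\pi_{\Q,\cS}$. By homogeneity, the hypothesis on $c$ is forced over $\V_{\Q}[G]$ to hold of all reals in a $\Col(\omega,\delta')$-extension. By elementarity, $(u,\theta^{\cS}_{\pi(\lambda)})\in B$.

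For inaccessible $\zeta\in(\delta',\lambda)$, $\Sigma_{\cS\vert\pi(\zeta)}$ is a tail of $\Sigma_{\Q\vert\zeta}$ and pulls back to it. Also, $\pi$ is continuous at $\lambda$. So $\theta^{\cS}_{\pi(\lambda)}=\theta^{\Q}_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Only the claims about $\Theta$ remain. If $f\colon\Rg\to\Theta$ is in $\W$, Lemma \ref{reflect} for $B=\{(u,\theta)\mid f(u)<\theta\}$ shows that $f$ is bounded. So $\Theta$ is regular in $\W$.

Let $\nu\in\W$ be the image of the supercompact measure on $\pw(\Theta)$ under $\sigma\mapsto\sup\sigma$. For any $\Q$, a set $A\in\wp(\Theta)^{\W}$ is in $\nu$ if and only if $\theta^{\Q}_\lambda\in A$ for club many $\lambda$, if and only if this holds for stationarily many $\lambda$. Given $\langle A_u\mid u\in\Rg\rangle\in\W$ with each $A_u\in\nu$, Lemma \ref{reflect} for $B=\{(u,\theta)\mid\theta\in A_u\}$ gives $\bigcap_uA_u\in\nu$. So $\nu$ is $\mathbb{R}$-complete, and hence $\Theta$-complete. A regressive function on $\Theta$ is bounded on a set in $\nu$, by normality of the supercompact measure. It is then constant on a set in $\nu$, so $\nu$ is normal.
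\end{proof}

\section{Value of $\delta_\infty$}

The cardinal $\kappa$ of Section 2 plays no role here. In $\V$ or an iterate, define three subsets of $\delta$:
\begin{itemize}
\item $S_0$ is the set of ${<}\delta$-strong cardinals,
\item $S_1$ is the set of ${<}\delta$-$S_0$-strong cardinals,
\item $S_2$ is the set of cardinals that are ${<}\delta$-strong for $S_0$ and $S_1$ simultaneously.
\end{itemize}
If $\delta$ is Woodin, then $S_2$ is unbounded in $\delta$. So the next theorem implies Theorem \ref{main}(1).

\begin{thm}\label{thmInacc}
Suppose that $S_2$ is unbounded in $\delta$ in $\V$, and that $(\Q,\eta)$ stabilizes $\delta_\infty$. Then $\delta_\infty$ is a weakly inaccessible cardinal above $\Theta$ in $\CDM(\Q,\eta)$.
\end{thm}

Fix such a pair. We write $\F=\F(\Q,\eta)$, $\M_\infty=\M_\infty(\Q,\eta)$, $\CDM=\CDM(\Q,\eta)$ and $\pi_{\R}=\pi^{\Q,\eta}_{\R,\infty}$. All extenders below are indexed below $\delta$. Recall that $\pi_{\R}=\pi_{\cS}\circ\pi_{\R,\cS}$ whenever $\cS\in\F$ is an iterate of $\R\in\F$.

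\subsection{Single extenders are cofinal}

\begin{lem}\label{cofinal}
Let $\R\in\F$, let $\mu>\eta$ be ${<}\delta$-strong in $\R$, and let $z<\pi_{\R}(\mu)$. Then $z<\pi_{\Ult(\R,G)}(\mu)$ for every sufficiently long nice extender $G$ of $\R$ with critical point $\mu$.
\end{lem}
\begin{proof}
Take a countable normal tree $\T$ on $\R$ with last model $\R'\in\F$ such that $z=\pi_{\R'}(x)$ for some $x$. Write $\M_\beta$, $E_\beta$, $i_{\beta,\beta'}$ for its models, extenders and maps, and $\mu_\beta=i_{0,\beta}(\mu)$. Let $G$ be so long that $\T$ is based on $\R\vert\xi$ for some inaccessible $\xi<\nu(G)$ of $\R$. Put $G_\beta=i_{0,\beta}(G)$ and $\N=\Ult(\R,G)$.

Let $\gamma$ be the first node of the main branch such that the rest of the branch embedding is the identity on $\mu_\gamma+1$. Then $x<\mu_\gamma$. Each extender used on $[0,\gamma]_{\T}$ has critical point at most the current image of $\mu$, so $\lambda(E_\beta)\leq\mu_\gamma$ for all $\beta<\gamma$. If $\gamma$ is not the last node, then $\mu_\gamma<\lambda(E_\gamma)$.

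Let $\X$ be the normal tree obtained by inserting $G_\gamma$ into $\T$ at $\gamma$, as in embedding normalization. That is, $\X$ follows $\T$ up to $\M_\gamma$, applies $G_\gamma$ to $\M_\gamma$, and then copies the rest of $\T$ starting from the map $i_{G_\gamma}$. There is a tree embedding of $\T$ into $\X$. By strong hull condensation, the strategy picks the copied branch at each limit stage, so $\X$ is by $\Sigma_{\R}$. Its main branch passes through $\gamma+1$, and all later critical points on that branch are at least $\lambda(G_\gamma)$.

Let $\cS\in\F$ be the last model of $\X$ and let $t\colon\R'\to\cS$ be the copy map. Then $t(x)=x$, and $t$ pulls $\Sigma_{\cS}$ back to $\Sigma_{\R'}$. The Dodd--Jensen property, applied in a common iterate of $\R'$ and $\cS$, gives
\[
z=\pi_{\R'}(x)\leq\pi_{\cS}(x)<\pi_{\cS}(\mu_\gamma).
\]
It now suffices to show that $\cS$ is an iterate of $\N$ with $\pi_{\N,\cS}(\mu)=\mu_\gamma$.

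Let $\Y$ be the normal tree on $\N$ that uses the extenders and branches of $\X$, omitting $G_\gamma$. We index it by the nodes of $\X$, identifying $\gamma$ with $\gamma+1$. Call a node $\beta$ of $\X$ \emph{pending} if $[0,\beta]_{\X}$ neither drops nor contains $\gamma+1$. Let $\X_\beta$ be the embedding normalization of the stack $\langle G,\Y\uphar(\beta+1)\rangle$. Let $\sigma_\beta$ be the associated map from $\M^{\Y}_\beta$ into the last model of $\X_\beta$. We check the following by induction, which also shows that $\Y$ is well defined.
\begin{enumerate}
\item If $\beta$ is pending, then $\X_\beta$ is $\X\uphar(\beta+1)$ followed by $i^{\X}_{0,\beta}(G)$, and $\sigma_\beta$ is the identity below $i^{\X}_{0,\beta}(\xi)$.
\item If $\beta\leq_{\T}\gamma$, then $\M^{\Y}_\beta=\Ult(\M_\beta,G_\beta)$ and $\sigma_\beta$ is the identity.
\item If $\beta$ is not pending, then $\X_\beta=\X\uphar(\beta+1)$ and $\sigma_\beta$ is the identity.
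\end{enumerate}
At a pending $\beta\neq\gamma$, the next extender $F$ of $\X$ is an extender of $\T$ or a copy of one, so it is indexed below $i^{\X}_{0,\beta}(\xi)$. By (1), $F$ is on the sequence of $\M^{\Y}_\beta$ and is fixed by $\sigma_\beta$, and normalization inserts it just before the image of $G$. At the other nodes, (2) or (3) shows that $F$ is simply appended. In both cases quasi-normalization does the same.

If $F$ is applied to a pending node without dropping, normalization then copies the image of $G$ at that node. This gives (1), since the two models to which $F$ is applied agree up to the image of the inaccessible $\xi$. Otherwise nothing is copied and the two ultrapowers coincide, which gives (3). On $[0,\gamma]_{\T}$, the extender applied to $\M_\beta$ has critical point at most $\mu_\beta$, and $\Ult(\M_\beta,G_\beta)$ is closed under $\mu_\beta$-sequences in $\M_\beta$. So its own ultrapower agrees with the one computed in $\M_\beta$, which gives (2). All three statements pass to direct limits.

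At a limit stage, the normalization of the stack is thus the corresponding initial part of $\X$, with the same cofinal branch. Since $\X$ is by $\Sigma_{\R}$, $\Y$ is by $\Sigma_{\N}$. By (3), its last model is $\cS$. Its iteration map sends $\mu$ to $\mu_\gamma$ by stage $\gamma$ and does not move it afterwards.
\end{proof}

\subsection{Moving a generator without changing its type}

For $\mu\in S_2$, let $\kappa_1$ be the least element of $S_1$ above $\mu$. Let $E_\mu$ be the first nice extender $E$ with critical point $\mu$ such that $\nu(E)>\kappa_1$ and
\[
i_E(S_j)\cap(\kappa_1+1)=S_j\cap(\kappa_1+1)\qquad(j=0,1).
\]
The tree in the next proof is a short alternating chain in the sense of Martin and Steel \cite{MS}.

\begin{lem}\label{move}
Let $\R\in\F$, let $\mu\in S_2^{\R}$ be above $\eta$, and let $\cC=\Ult(\R,E_\mu)$. For all $y<\pi_{\R}(\mu)$ and $\zeta<\delta$, there are an iterate $\R'\in\F$ of $\R$ and an elementary $e\colon\V_{\cC}\to\V_{\R'}$ such that
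\begin{enumerate}
\item $e\circ\pi_{\R,\cC}=\pi_{\R,\R'}$,
\item $\crit(e)>\zeta$ and $\Sigma_{\cC\vert\zeta}=\Sigma_{\R'\vert\zeta}$, and
\item $\pi_{\R'}(\mu)>y$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $E_0=E_\mu$. By its choice, $\kappa_1\in S_1^{\cC}$ and $S_0^{\cC}\cap\kappa_1=S_0^{\R}\cap\kappa_1$. Pick $\kappa_2\in S_0^{\cC}$ above $\zeta$ and $\lh(E_0)$. Let $E_1$ be a nice extender of $\cC$ with critical point $\kappa_1$ such that $\kappa_2<\nu(E_1)$ and $\kappa_2\in i_{E_1}(S_0^{\cC}\cap\kappa_1)$.

Since $\kappa_1<\nu(E_0)$, the normal tree $\langle E_0,E_1\rangle$ has last model $\N=\Ult(\R,E_1)\in\F$. Both $\kappa_2$ and $\mu$ are ${<}\delta$-strong in $\N$, and $\pi_{\N}(\mu)=\pi_{\R}(\mu)$ because $\mu<\kappa_1$. By Lemma \ref{cofinal}, $\N$ has a nice extender $G$ with critical point $\mu$, longer than $E_1$, such that
\[
\pi_{\Ult(\N,G)}(\mu)>y.
\]
Let $E_2$ be a nice extender of $\N$ with critical point $\kappa_2$ and $\nu(E_2)>\lh(G)$. Since $\lambda(E_0)<\kappa_2<\nu(E_1)$, the normal tree $\T=\langle E_0,E_1,E_2\rangle$ has last model $\R'=\Ult(\cC,E_2)$. Let $e$ be the ultrapower map. Then (1) holds, and (2) holds by coherence. Note that $G$ is a total extender on the sequence of $\R'$.

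The models $\cC$, $\N$ and $\R'$ are closed under $\mu$-sequences in $\R$. For $\cC$ this is because $E_0$ is nice. It follows that every $\mu$-sequence in $\R$ of finite subsets of $\nu(E_1)$ lies in $\cC\vert\nu(E_1)\subset\N$. As $\crit(E_1)>\mu$, this gives the closure of $\N$. The same argument with $E_2$ gives the closure of $\R'$.

Let $\mathcal{D}=\Ult(\R,G)$, with ultrapower map $i_G$. It belongs to $\F$ via the normal tree $\langle E_0,E_1,G\rangle$. By the closure just proved, the last two models of the tree $i_G(\T)$ on $\mathcal{D}$ are $\Ult(\N,G)$ and $\Ult(\R',G)$. All critical points of $i_G(\T)$ exceed $\mu$. Therefore
\[
\pi_{\R'}(\mu)>\pi_{\Ult(\R',G)}(\mu)=\pi_{\mathcal{D}}(\mu)=\pi_{\Ult(\N,G)}(\mu)>y.\qedhere
\]
\end{proof}

The map $e$ need not be an iteration map, which is why $\pi_{\cC}(\mu)$ and $\pi_{\R'}(\mu)$ can differ. Nevertheless, $\CDM$ cannot tell them apart.

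\begin{lem}\label{transfer}
Let $\cC,\R',e,\zeta$ be as in Lemma \ref{move}. Suppose that $\eta<\xi<\delta'<\zeta$, where $\delta'$ is Woodin and $\zeta$ is inaccessible in $\cC$. Then for every $t\in{}^\omega\xi$, the sequences $\pi_{\cC}\circ t$ and $\pi_{\R'}\circ t$ satisfy the same formulas in $(\CDM,\in,\vec\mu)$ with parameters $\M_\infty$, $\Gg$ and $\Code(\Sigma_{\cC\vert\xi})$.
\end{lem}
\begin{proof}
Iterate $\cC$ between $\xi$ and $\delta'$ to make a real coding $t$ generic. By Lemma \ref{move}(2), the same tree on $\R'$ is by $\Sigma_{\R'}$. Let $\N_0,\N_1\in\F$ be the two last models and let $H$ be the generic. Then $\pi_{\N_0}\circ t=\pi_{\cC}\circ t$ and $\pi_{\N_1}\circ t=\pi_{\R'}\circ t$. Copying turns $e$ into an elementary map $\V_{\N_0}\to\V_{\N_1}$ whose critical point is above the size of the forcing. This lifts to $\V_{\N_0}[H]\to\V_{\N_1}[H]$, fixing $t$, $\xi$, $\eta$ and $\delta$.

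Given a formula $\phi$, let $\phi^*(t,\xi,\eta,\delta)$ say that $\Col(\omega,{<}\delta)$ forces the following. The model $\CDM$ built from the ground hod premouse and $\eta$ satisfies $\phi$ of the pointwise image of $t$ under the direct limit map, the direct limit model, $\Gamma^*$, and the code of the strategy for the initial segment of height $\xi$.

For $j=0,1$, continue $\N_j$ to a genericity iterate $\cS_j$ by Fact \ref{gms}(1), with critical point above the size of the forcing. Then $\phi^*$ holds in $\V_{\N_j}[H]$ if and only if it holds in $\V_{\cS_j}[H]$. By Fact \ref{gms}(1) and (2), this is equivalent to
\[
\CDM\models\phi[\pi_{\N_j}\circ t,\M_\infty,\Gg,\Code(\Sigma_{\cC\vert\xi})].
\]
The lifted embedding shows that the truth value does not depend on $j$.
\end{proof}

\subsection{The inaccessibility of $\delta_\infty$}

\begin{proof}[Proof of Theorem \ref{thmInacc}]
By Theorem \ref{old}, $\delta_\infty$ is a regular cardinal above $\Theta$ in $\CDM$. We show that it is a limit cardinal.

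In $\Q$, choose an unbounded $B\subset S_2\setminus(\eta+1)$ such that $\lh(E_\mu)<\mu'$ whenever $\mu<\mu'$ are in $B$. Then $B_\infty=\pi_{\Q}(B)\in\M_\infty$ has order type $\delta_\infty$. We prove that the elements of $B_\infty$ have pairwise distinct cofinalities in $\CDM$. Since $\delta_\infty$ is a cardinal there, these cofinalities are then unbounded in $\delta_\infty$, as required.

Suppose that $a<b$ in $B_\infty$ have the same cofinality. Then $\CDM$ has a nondecreasing cofinal $f\colon b\to a$. It is definable from $\M_\infty$, $\Gg$, a set $A\in\Gg$, a sequence $s\in{}^\omega\delta_\infty$ and ordinals. We put $a$ and $b$ into $s$ and minimize the ordinals among the definitions of such functions. So we may assume that no further ordinals are needed.

Choose $\R_0\in\F$ with $\ran(s)\subset\ran(\pi_{\R_0})$, and let $\mu<\mu'$ be the preimages of $a$ and $b$. Let $E=E_\mu^{\R_0}$, $\cC_0=\Ult(\R_0,E)$ and
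\[
y_0=\pi_{\cC_0}(\mu)<a.
\]
By Lemma \ref{cofinal} at $\mu'$, there is a nice extender $G$ of $\R_0$ with critical point $\mu'$ such that, for $\R=\Ult(\R_0,G)$ and $z=\pi_{\R}(\mu')<b$, we have $f(z)\geq y_0$.

Since $\lh(E)<\mu'$, we have $E=E^{\R}_\mu$. Let $\cC=\Ult(\R,E)$. As $\R$ is closed under $\mu$-sequences in $\R_0$, $\cC=\Ult(\cC_0,i_E(G))$. The critical point of $i_E(G)$ exceeds $\mu$, so
\[
\pi_{\cC}(\mu)=y_0\leq f(z).
\]

Let $t\in{}^\omega\delta$ list $\mu$, followed by the $\pi_{\cC}$-preimages of $z$ and of the entries of $s$. All entries of $t$ after the first lie in $\ran(\pi_{\R,\cC})$. Choose $\xi>\eta$ above $\ran(t)$ such that $A$ is Wadge reducible to $\Code(\Sigma_{\cC\vert\xi})$, and interleave into $s$ and $t$ a real coding the reduction. Fix $\delta'<\zeta$ above $\xi$ as in Lemma \ref{transfer}.

Apply Lemma \ref{move} with $y=f(z)<a=\pi_{\R}(\mu)$ to get $\R'$. By its clauses (1) and (2), $\pi_{\cC}\circ t$ and $\pi_{\R'}\circ t$ agree after the first entry, so they determine the same $z$ and the same $f$. The statement that the first entry is at most $f(z)$ holds of $\pi_{\cC}\circ t$. By clause (3), it fails of $\pi_{\R'}\circ t$. This contradicts Lemma \ref{transfer}.
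\end{proof}

Finally, we show that the direct limit model splits the club filter at $\delta_\infty$. This uses only that $\delta$ is a regular limit of Woodin cardinals.

\begin{prop}\label{sharp}
For every genericity iterate $\Q$ of $\cP$ and every $\eta<\delta$, the set
\[
A=\{\sigma\in\pw(\delta^{\Q,\eta}_\infty)\mid\M_\infty(\Q,\eta)\models\cf(\sup\sigma)=\omega\}
\]
belongs to $\CDM(\Q,\eta)$ and is stationary and co-stationary in $\V[g]$.
\end{prop}
\begin{proof}
Let $\rho=\pi^{\Q,\eta}_{\Q,\infty}\circ\pi_{\cP,\Q}$. Then $\rho[\delta]$ is cofinal in $\delta_\infty$. So countable subsets of $\delta_\infty$ are bounded, and $A\in\CDM(\Q,\eta)$. For club many $\sigma$, $\lambda=\sigma\cap\delta$ is an ordinal and $\sup\sigma=\sup\rho[\lambda]$. If $\cf^{\V}(\lambda)$ is $\omega$ or $\omega_1^{\V}$, then $\sup\rho[\lambda]=\rho(\lambda)$, and this ordinal has that same cofinality in $\M_\infty(\Q,\eta)$. Each of the two cofinalities occurs on a stationary set of $\lambda$, by the $\delta$-c.c.
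\end{proof}

In particular, $\M_\infty(\Q,\eta)\notin\W$ under the hypothesis of Theorem \ref{thmW}. We end with two questions.

\begin{ques}
Does Theorem \ref{thmInacc} hold when $\delta$ is only assumed to be a regular limit of Woodin cardinals and of ${<}\delta$-strong cardinals?
\end{ques}

\begin{ques}
Does Theorem \ref{thmW} hold over an arbitrary model of $\mathsf{ZFC}$ in place of $\V$?
\end{ques}

\end{document}
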